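# The compressed word problem for free groups in almost linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the compressed word problem in a free group deterministically, using $n^{1+o(1)}$ arithmetic operations on a program of size $n$. It follows that the word problems in $\mathrm{Aut}(F_r)$ and $\mathrm{Out}(F_r)$ have deterministic $n^{1+o(1)}$-time solutions.

## 1. Introduction

Suppose that $F$ is a free group with a given basis. A *straight-line program* of size $n$ over $F$ is a list $g_1,\dots,g_n$ in which each term is a basis element, the inverse of an earlier term, or the product of two earlier terms. The *compressed word problem* asks whether $g_n=1$. The reduced words for the $g_i$ can be exponentially long.

The *exponent* of a word is the largest $k$ such that $u^k$ is a factor, for some non-empty $u$. We write $\mathsf T(n)$ for any bound of the form
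$$n\cdot 2^{O(\sqrt{\log n\,\log\log n})}=n^{1+o(1)}.$$

**Theorem 1.1.** *There is a deterministic algorithm that solves the compressed word problem in $F$ using $\mathsf T(n)$ operations. These act on integers of $O(\log(n+E))$ bits, where $E$ is the largest exponent of the reduced words for the $g_i$. The constants do not depend on the rank of $F$.*

It is usual in the study of compressed words to assume that their lengths fit in a machine word. In that model Theorem 1.1 gives almost linear time. For automorphisms no such assumption is needed.

**Theorem 1.2.** *There is a deterministic algorithm that, given a product of $n$ Nielsen generators of $\mathrm{Aut}(F_r)$, decides whether it is trivial and whether it is inner. It uses $\mathsf T(n+r)$ operations on integers of $O(\log(n+r))$ bits.*

Both results follow from a theorem about words without inverses. A *string program* is a list of instructions of the following kinds, where $x$ and $y$ are words produced earlier.

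- A *letter* produces a given word of length one.
- A *join* produces $xy$.
- A *left strip* produces $c,x',y'$, where $x=cx'$, $y=cy'$, and $c$ is the longest common prefix.
- A *right strip* produces $c,x',y'$, where $x=x'c$, $y=y'c$, and $c$ is the longest common suffix.

**Theorem 1.3.** *There is a deterministic algorithm that, given a string program with $n$ instructions, decides which of the produced words are empty. It uses $\mathsf T(n)$ operations on integers of $O(\log(n+E))$ bits, where $E$ is the largest exponent of a produced word.*

Our starting point is Bell and Schleimer's algorithm for the mapping class group [2]. They accelerate curve shortening by a divide-and-conquer over *scales*: the moves in a range of scales are determined by data in that range, and are applied all at once. We do the same for free reduction. Words have no analogue of train track coordinates, so fast multiplication is not available. Instead we remember the effect of each range of scales, and prove that few different cases arise (Proposition 5.4).

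### 1.1. Reduction to string programs

We keep reduced words for both $g_i$ and $g_i^{-1}$. Suppose that $X=X'C$ and $Y=C^{-1}Y'$ are reduced, as is $X'Y'$. A left strip of $X^{-1}$ and $Y$ gives $X'^{-1}$ and $Y'$. A right strip of $X$ and $Y^{-1}$ gives $X'$ and $Y'^{-1}$. Two joins now give $X'Y'$ and its inverse. So Theorem 1.3 implies Theorem 1.1.

### 1.2. Corollaries

**Remark 1.4.** For $r\ge2$ the group $F_r\rtimes\mathbb Z$ embeds in $\mathrm{Aut}(F_r)\times\mathbb Z$. So the bound of Theorem 1.2 holds for the word problem in each such free-by-cyclic group.

**Remark 1.5.** A composition of $n$ endomorphisms of $F_r$, taken from a fixed finite set, gives straight-line programs of size $O(n)$ for the images of the basis. So two such compositions can be compared within the bound of Theorem 1.1.

### 1.3. History and other work

Plandowski [9] showed that equality of compressed words, with no cancellation, is decidable in polynomial time. Jeż [5] does this in $O(n\log N)$ operations, where $N$ is the uncompressed length. Lohrey [7] proved that the compressed word problem in a free group of rank at least two is P-complete. Schleimer [11] used Lohrey's algorithm to obtain the first polynomial-time solutions for $\mathrm{Aut}(F_r)$, $\mathrm{Out}(F_r)$, and free-by-cyclic groups. See [6] for a recent account.

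The fastest method we can extract from the literature combines the reduction above, which is Lohrey's, with a dynamic string structure [8, 3]. The best of these is randomised and uses $O(\log N)$ operations per instruction. Since $\log N$ can be linear in $n$, the total is quadratic, even for automorphisms. The operation count in Theorem 1.1 does not depend on $N$.

We borrow several techniques. Section 3 is a form of locally consistent parsing [10, 8, 5]. Naming pieces of a computation and tabulating their effects, recursively, is the idea behind Gosper's Hashlife [4]. Heavy paths are from Sleator and Tarjan [12], and Lemma 2.1 is essentially due to Alibegović [1, Lemma 2.3].

## 2. Background

Our model is the random access machine. Integers of more than $O(\log n)$ bits are only added, subtracted, and compared. All tables are balanced search trees. We use two deterministic data structures.

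- Mehlhorn, Sundar, and Uhrig [8] maintain a family of sequences under creation of singletons, concatenation, and splitting, without destroying the arguments. Each sequence has a name, and names are equal exactly when sequences are. With polynomially many operations on polynomially long sequences, each operation takes polylogarithmic time. Binary search gives longest common prefixes at the same cost.
- Sleator and Tarjan [12] maintain an edge-weighted forest under linking, cutting, and finding a lightest edge on a path, in logarithmic amortised time. This maintains a maximum spanning forest of a graph as edges are added.

### 2.1. Powers and automorphisms

A *Nielsen generator* sends one basis element $a$ to $a^{-1}$ or to $ab^{\pm1}$, and fixes the others.

**Lemma 2.1.** *Suppose that $\psi$ is a Nielsen generator and $w$ is a reduced word. Then the exponent of the reduced word $\psi(w)$ exceeds that of $w$ by at most two.*

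*Proof.* We may assume that $\theta=\psi^{-1}$ sends $a$ to $ab$. Suppose that $\alpha\beta$ is reduced. No letter $a^{\pm1}$ cancels when $\theta$ is applied. So the cancellation between $\theta(\alpha)$ and $\theta(\beta)$ takes place between the reduced forms of $b^{\epsilon}z_1$ and $z_2b^{-\delta}$, where $\epsilon,\delta\in\{0,1\}$ and $z_1z_2$ is reduced. If both have length at least two then nothing cancels. Hence, in the Cayley tree, $\theta(\alpha)$ lies within distance one of the geodesic $[1,\theta(\alpha\beta)]$.

Now suppose that $\psi(w)=\alpha u^k\beta$. Then $\theta(\alpha)$ and $\theta(\alpha u^k)$ lie within distance one of $[1,w]$. The label of the geodesic between them contains a $k$-th power. So $w$ contains a $(k-2)$-th power. ∎

*Proof of Theorem 1.2.* Let $\phi_i=\psi_1\circ\dots\circ\psi_i$ and $\phi=\phi_n$. The images of the basis under $\phi_i$ come from those under $\phi_{i-1}$ by one product or inversion. By Lemma 2.1 they have exponent $O(n)$. A strip tests two words for equality, so Theorem 1.3 decides whether $\phi$ is trivial.

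Suppose that $r\geq 2$. Let $c$ be the longest common prefix of $\phi(a_1)$ and its inverse. Let $c'$ be that of $c^{-1}\phi(a_2)c$ and its inverse. Strips produce these words and their inverses. If $\phi$ is conjugation by $h$, then $h=ca_1^k$ and $c'=a_1^k$ for some $k$. So it suffices to test whether $\phi$ is conjugation by $cc'$. This takes $O(r)$ more instructions. Each word involved is a concatenation of boundedly many words of exponent $O(n)$, and so has exponent $O(n)$. ∎

The rest of the paper proves Theorem 1.3. Fix a string program with $n$ instructions, where $n$ is large. All words below are factors of produced words, and so have length at most $2^n$.

## 3. Levels, fringes, and sites

### 3.1. Levels

For each word $w$ and each *level* $j\ge0$ we define a *string* $S_j(w)$, whose entries are *symbols*. Put $S_0(w)=w$.

**Definition 3.1.** Read the strings $S_j(w)$, for the produced words $w$, in order of production and each from left to right. *Rank* the pairs of consecutive symbols by first appearance, with later pairs ranked higher.

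A *gap* is the place between two consecutive symbols, and it has the rank of their pair. A gap is a *cut* if it has a neighbouring gap on each side, its rank exceeds that of the left neighbour, and its rank is at least that of the right neighbour. The four symbols around a cut form its *collar*. A *block* runs from the start of one collar to the end of the next. We define $S_{j+1}(w)$ to be the list of blocks of $S_j(w)$. Equal blocks are equal symbols.

Adjacent gaps are never both cuts. So a block has at least six symbols. By gluing along collars, a string of $k\geq1$ symbols *expands* to a string of at least $2k+4$ symbols one level down. Expanding to level zero, each symbol of $S_j(w)$ occupies an interval of $[0,|w|]$, called its *span*. The ends of these spans are the *left ends* and *right ends* of level $j$.

**Lemma 3.2.** *Suppose that $w$ is a word.*

1. *The left ends of level $j$ increase strictly. Those of level $j+1$ are among them, and no two of the latter are consecutive at level $j$. The same holds for right ends.*
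2. *If a factor $u$ occupies the interval $U$, then $S_j(u)$ consists of the symbols of $S_j(w)$ with spans in $U$.*
3. *An integer point is interior to at most five spans of each level.*

*Proof.* Whether a gap is a cut depends only on the four symbols around it. So (1) and (2) follow by induction. Suppose that (3) holds at level $j$. Then the cuts whose collars contain the point in their interior lie among eight consecutive gaps. So there are at most four such cuts, and at most five such blocks. ∎

By (2), a string occurs in $S_j(w)$ exactly where its expansion to level zero occurs in $w$. We use this without comment.

### 3.2. Fringes

The *height* $\operatorname{ht}(w)\le n$ is the largest $j$ with $S_j(w)$ non-empty. The empty word has height $-1$. The *top string* $S_{\operatorname{ht}(w)}(w)$ has at most one cut.

For $j<\operatorname{ht}(w)$, the *left fringe* $L_j(w)$ is the prefix of $S_j(w)$ ending with the first collar. The *right fringe* $R_j(w)$ is the suffix beginning with the last collar. A sequence of fringes indexed by level is a *column*. The *record* of $w$ consists of its height, its top string, and its two columns.

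### 3.3. Sites

A join has the *site* $(x\mid y)$. A left strip has the sites $(c\mid x')$ and $(c\mid y')$. A right strip has the sites $(x'\mid c)$ and $(y'\mid c)$.

Suppose that $\sigma=(p\mid q)$ is a site. Its *word* is $pq$, its *point* is $|p|$, and its *height* is $\min(\operatorname{ht}p,\operatorname{ht}q)$. For every $j$ we have
$$S_j(pq)=S_j(p)\,J_j\,S_j(q).$$
Here the *seam* $J_j$ consists of the symbols, at most five, having the point in their interior. Note that $J_0$ is empty. For $j<\operatorname{ht}\sigma$,
$$J_{j+1}\text{ is the list of blocks of }R_j(p)\,J_j\,L_j(q),\text{ and expands to this string.}\tag{$*$}$$
For $1\le j\le \operatorname{ht}\sigma$, the *reach* $\rho_j=\rho_j(\sigma)$ is the closed interval covered by $J_j$.

**Lemma 3.3.** *Suppose that $\sigma=(p\mid q)$ is a site and $1\le i\le j\le\operatorname{ht}\sigma$.*

1. *If $i<j$ then $\rho_j$ contains the last $2^{j-i+1}$ symbols of $S_i(p)$ and the first $2^{j-i+1}$ of $S_i(q)$.*
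2. *The reach $\rho_i$ contains at most eleven right ends of level $i$, and at most one of level $i+4$. The same holds for left ends.*
3. *If $j\ge i+5$ then $J_j=PZQ$, where $Z$ is non-empty and each of its symbols contains $\rho_i$ in its interior. Here $P$ is empty or is one symbol with right end in $\rho_i$, and $Q$ is empty or is one symbol with left end in $\rho_i$.*

*Also, for any site, $|J_k|\le1$ when $k\ge\operatorname{ht}\sigma+4$.*

*Proof.* A fringe has at least four symbols, and expansion doubles lengths. This gives (1).

A symbol of $S_i(p)$ ending in $\rho_i$ either ends at the left end of $\rho_i$ or has that point in its interior. There are at most six of these. Lemma 3.2(1) now gives (2).

In (3), the bounds on $P$ and $Q$ follow from (2). If $Z$ were empty then $P$ and $Q$ would overlap in a collar inside $\rho_i$, contrary to (2).

Finally, suppose that $k>\operatorname{ht}q$. Then $J_k$ consists of all symbols ending after the point, so $|J_{k+1}|\le\lceil|J_k|/2\rceil$. The case $k>\operatorname{ht}p$ is similar. ∎

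## 4. Carries and towers

### 4.1. The stages of a join

Suppose that $t$ is a join with site $\sigma=(x\mid y)$. A symbol or pair is *old* if it appears in a word produced before $t$, and *new* otherwise. New symbols lie in the seams, and new pairs outrank old ones.

**Definition 4.1.** A *right carry* of $t$ on $[a,b]$ is a sequence of old symbols $P_a,\dots,P_b$, where $P_j$ is the first symbol of $J_j$ and $P_{j+1}$ is the block $R_j(x)P_j$. A *left carry* is defined in the same way, using last symbols and $Q_{j+1}=Q_jL_j(y)$.

A *tower* of $t$ is a maximal interval of levels $j\le\operatorname{ht}\sigma$ on which
$$J_j=P_j\,t_j^-\,t_j^+\,Q_j .$$
Here $t_j^-$ and $t_j^+$ are distinct new symbols, the $P_j$ are all empty or form a right carry, and the $Q_j$ are all empty or form a left carry. We write $R_j(t)$ for the suffix of $S_j(x)P_j$ beginning with its last collar. Similarly, $L_j(t)$ is the prefix of $Q_jS_j(y)$ ending with its first collar.

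**Lemma 4.2.** *Suppose that $j<\operatorname{ht}\sigma$ and $J_j=PZQ$, where $Z$ is a non-empty string of distinct new symbols. Suppose that all pairs in $S_j(x)P$ and $QS_j(y)$ are old. Then the gap following $Z$ is the only cut whose collar includes a symbol of $Z$. The two blocks meeting there are new and distinct.*

*Proof.* The gaps adjacent to symbols of $Z$ have distinct new pairs. So their ranks increase from left to right, and exceed all other ranks in $S_j(xy)$. The last of them is therefore a cut. Every other gap under consideration has a neighbour of higher rank. The last symbol of $Z$ occurs once in each of the two blocks, at different offsets. ∎

In particular, when $j$ and $j+1$ lie in a tower,
$$t_{j+1}^-=R_j(t)\,t_j^-t_j^+\,(\text{the first two symbols of }L_j(t)),\qquad t_{j+1}^+=t_j^-t_j^+\,L_j(t).\tag{$**$}$$
So all symbols of a tower are described by its lowest level and two columns.

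**Lemma 4.3.** *The levels of a join can be divided into $O(1)$ intervals, called stages. Each stage is a single level, a tower, or one of the following:*

- *old: $j\le\operatorname{ht}\sigma$ and all symbols of $J_j$ are old;*
- *carrying: $j>\operatorname{ht}\sigma$ and the $J_j$ are single symbols forming a carry;*
- *empty: $j>\operatorname{ht}\sigma$ and $J_j$ is empty.*

*Proof.* We first make an observation. Suppose that $P_j$ is the first symbol of $J_j$ and that $R_j(x)P_j$ is a block. Its last cut has an old pair, whose rank is at least that of its last gap. So the last pair is old, and hence $P_j$ is old. The same argument applies to $Q_jL_j(y)$.

Suppose that $\nu\le\operatorname{ht}\sigma$ is the first level with a new symbol $z$. If there is none, all levels up to $\operatorname{ht}\sigma$ are old. For $\nu+5\le j\le\operatorname{ht}\sigma$ write $J_j=P_jZ_jQ_j$, using Lemma 3.3(3) with $i=\nu$. Each symbol of $Z_j$ contains every occurrence of $z$ in $S_\nu(xy)$. So these symbols are new. They are distinct, because the first occurrence of $z$ has a different offset in each.

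By Lemma 3.2(1), the symbol $P_j$ is present up to some level $j_P$ and absent afterwards. For $j<j_P$ we have $P_{j+1}=R_j(x)P_j$, so the observation applies. Define $j_Q$ similarly. For $j\ne j_P,j_Q$, Lemma 4.2 shows that $Z_{j+1}$ has exactly two symbols. Thus three towers cover all but $O(1)$ of the levels from $\nu$ to $\operatorname{ht}\sigma$.

From level $\operatorname{ht}\sigma+4$ onwards the seam has at most one symbol. Below the greater of $\operatorname{ht}x$ and $\operatorname{ht}y$, the observation shows that these symbols form a carry, with the possible exception of the last. Two levels above that height, $S_j(xy)$ is empty. ∎

The *critical levels* of an instruction are zero, the heights of the words that it reads or produces, and (for a join) the ends of its stages. There are $O(1)$ of them. An instruction is *critical for* an interval $\Omega$ if it has a critical level in $\Omega$. Let $\operatorname{crit}(\Omega)$ be the number of such instructions.

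### 4.2. Traces

**Definition 4.4.** Suppose that $\sigma=(p\mid q)$ is a site and $I=[a,b]$, with $0\le a<b\le\operatorname{ht}\sigma$. The *trace* of $\sigma$ on $I$ consists of $J_a$ together with $R_j(p)$ and $L_j(q)$ for $a\le j<b$. By $(*)$ it determines $J_a,\dots,J_b$.

The site is *quiet* on $I$ if there is a join $t$, with a tower containing $I$, such that $t_b^-t_b^+$ has an occurrence in $S_b(pq)$ whose copies of $t_a^-$ and $t_a^+$ both lie in $J_a$. Otherwise it is *loud* on $I$.

Let $\operatorname{loud}(I)$ be the number of distinct traces on $I$ of sites that are loud on $I$. We take this to be zero if $I$ contains negative levels. Put
$$K(I)=\operatorname{loud}(I)+\operatorname{crit}(I).$$

**Lemma 4.5.** *Suppose that $\sigma$ is quiet on $[a,b]$, by way of $t$. Then, for $a+2\le j\le b$, the seam $J_j(\sigma)$ consists of $t_j^-t_j^+$ and at most one more symbol on each side.*

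*Proof.* By $(**)$ both $t^\pm_j$ lie in the seam, for all $j\in[a,b]$. Let $k_j\le3$ be the number of symbols preceding $t_j^-$ there. A symbol preceding $t_{j+1}^-$ ends no later than the first collar of $t_{j+1}^-$, and this collar precedes $t_j^-$. So $k_{j+1}\le\lceil k_j/2\rceil$ by Lemma 3.2(1). The other side is similar. ∎

## 5. Counting traces

Put $g=2\lceil\log_2n\rceil$, so that $2^g$ is much larger than any $O(n)$ quantity below. For an interval $I$, let $I^{+k}$ be the result of extending it by $k$ at both ends. Each argument in this section has a mirror image, with left and right exchanged, which we also use.

### 5.1. Types

**Lemma 5.1.** *Suppose that an instruction is not critical for $\Omega=[e,f]$, where $f\geq e+6$. Suppose that it produces a word $w$ of height at least $f$. Then one of the following holds.*

1. *It is a left strip, $w=c$, and both of its sites are loud on $\Omega$.*
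2. *It is a right strip with a site $(w\mid c)$ that is loud on $\Omega$.*
3. *An earlier instruction produces a word $w'$, of height at least $f$, with the following property. After possibly appending the symbol of a right carry on $\Omega$, and then possibly deleting the last symbol, $S_{e+4}(w')$ has a common suffix with $S_{e+4}(w)$ that contains the expansion of a symbol of level $f-1$.*

*Proof.* Each word of the instruction is *tall* (of height greater than $f$) or *short* (of height less than $e$). If $w$ is a suffix of an input, or has a tall input as a suffix, then (3) holds. If $w=xy$ with $y$ short, then $\Omega$ lies in a carrying or empty stage, and we take $w'=x$.

Otherwise $w$ is the left word of a site $(w\mid q)$ of a strip. If $q$ is short then we take $w'=wq$ and use Lemma 3.3. If the site is quiet on $\Omega$, by way of $t$, then we take $w'$ to be the left input of $t$ and use Lemma 4.5. If neither applies to any such site, we have (1) or (2). ∎

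The *type* on $I$ of a word, or of a tower, is the sequence $(R_j)_{j\in I}$, when this is defined.

**Lemma 5.2.** *Suppose that $I^{+2g}\subset\Omega$. Then the produced words and the towers have $O(K(\Omega))$ distinct types on $I$. Also, the joins have $O(K(\Omega))$ distinct carries on $I$.*

*Proof.* Write $I=[a,b]$ and $\Omega=[e,f]$. A right carry on $[a,b']\subset\Omega$ is determined by $P_{b'}$. We say that it is *attached* to the sequence $(R_j(x))_{a\le j<b'}$. We claim that at most $2k+5\operatorname{crit}(\Omega)$ carries are attached to any $k$ sequences.

At most $5\operatorname{crit}(\Omega)$ symbols of level $b'$ first appear in critical instructions. Any other is $t_{b'}^\pm$, for a join $t$ with a tower containing $\Omega$. Its expansion to level $a$ contains $t_a^-$, and not in the last place. For carries attached to the same sequence, these expansions differ only in the last place. If two of them came from different joins, then the earlier would contain a new symbol of the later. This proves the claim.

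Now take a produced word $w$ with a type on $I$. Apply Lemma 5.1(3) repeatedly. After at most $n$ steps we reach a word $w_0$ which is produced by a critical instruction or is the left word of a site loud on $\Omega$. We may suppose that $w_0\neq w$. Let the *core* be $S_{e+4}(w_0)$ without its last $n$ symbols. Altogether there are $O(K(\Omega))$ possible types on $I$ for $w_0$ and for its core.

Every string met on the way from $w_0$ to $w$ ends with a suffix of the core, containing many symbols of level $b+1$, followed by at most $2n$ further symbols. By Lemma 3.2(1), the further symbols contribute at most one extra symbol at level $a$. There are three possibilities.

- If $w$ has no extra symbol then it has the type of the core.
- If an extra symbol is present throughout then $w$ has the type of $w_0$.
- Otherwise the extra symbol was last added by a carry. Then $R_j(w)$ is the last collar of $P_{j+1}$ for each $j\in I$. So the type is determined by a carry on $[a,b+1]$.

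No carry is attached to a type of the third kind, since a collar and one more symbol do not make a block. So the claim bounds the number of types of the third kind. It then bounds the number of all carries on $[a,b+1]$ and on $I$. Finally, the type of a tower of a non-critical join either equals that of its left input or is determined by a carry. ∎

### 5.2. Classes

Fix $I=[a,b]$ with $a>g$. A *picture* is a word $w$ with a chosen point $z$. A site $\sigma$, of height at least $b+g$, *matches* $(w,z)$ if its factor on $\rho_{b+g}(\sigma)$ occurs in $w$ in such a way that $z\in\rho_{a-g}(\sigma)$. Matching a common picture generates an equivalence relation on these sites. We call its classes the *$I$-classes*.

**Lemma 5.3.** *The sites in an $I$-class have $O(1)$ distinct traces on $I$. If the class contains the site of a join with a tower containing $[a-2,b]$, then all of its sites are quiet on $I$.*

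*Proof.* Two sites $\sigma,\sigma'$ in the class are connected by a sequence of at most $2n$ sites, with pictures between them. Let $U$ be the factor on $\rho_b(\sigma)$ and let $o$ be the point of $\sigma$. We transport $U$ and $o$ along the sequence.

By Lemma 3.3(2), each step adds $O(1)$ to the number of ends of level $a-g$ between $o$ and the current point. So this number remains $O(n)$. At each site $\tau$, Lemma 3.3(1) then places $o$ in $\rho_a(\tau)$. The symbols of level $b$ containing $o$ are thus within six places of $J_b(\tau)$. Hence $U$ lies in $\rho_{b+g}(\tau)$. This allows $U$ to pass from $\tau$ to a picture that it matches, and from such a picture to $\tau$.

The trace of $\sigma$ can now be read from the word of $\sigma'$, given the position of $o$ among the ends of level $a$. Only $O(1)$ of these ends are in range, by Lemma 3.2(1). This proves the first statement.

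Suppose that $\sigma$ is the site of a join $t$ as in the second statement. By $(**)$, each of $t_a^\pm$ contains three symbols of level $a-2$ on either side of $o$. So both contain the point of $\sigma'$ in their interior. Thus $\sigma'$ is quiet on $I$. ∎

### 5.3. Passing to shorter intervals

Dividing an interval into many parts could multiply the number of loud traces by the number of parts. In fact, apart from critical instructions, only a logarithm is lost.

**Proposition 5.4.** *Suppose that $\mathcal I$ is a family of intervals with $I^{+5g}\subset\Omega$ for all $I\in\mathcal I$. Suppose that each level lies in $O(1)$ of the intervals $I^{+5g}$. Then*
$$\sum_{I\in\mathcal I}\operatorname{loud}(I)=O\big(K(\Omega)\log n+|\mathcal I|\operatorname{crit}(\Omega)\big).$$

*Proof.* If $0\in\Omega$ then all instructions are critical and the bound is trivial. So let $\Omega=[e,f]$ with $e\ge1$. Put $\ell=e+2g$, $h=f-3g$, and $K=K(\Omega)$. In this proof, "critical" means critical for $\Omega$.

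**Windows.** Suppose that $(p\mid q)$ is a site of height at least $f$, and that $A$ is one of the last three symbols of $S_h(p)$. Take the part of $S_h(pq)$ from $A$ to the end of $J_h$. Its expansion to level $\ell$ is a *window* of the site. Windows are determined by the trace on $\Omega$.

A *node* is a prefix of a window that contains the expansion of $A$. A node *lies at* the right end of its last symbol. Under extension, the nodes form a forest whose roots are the expansions of the symbols $A$.

The *first occurrence* of a node is its leftmost occurrence in the earliest produced word containing it. A node is *marked* if it has a parent and its first occurrence does not extend the first occurrence of that parent.

**Claim.** *The first occurrence of a marked node $v$ is in the result $xy$ of a join $t$. Each join accounts for $O(1)$ marked nodes. If $t$ is not critical, then a tower of $t$ contains $\Omega$, and $v$ is a suffix of $S_\ell(x)P_\ell$ followed by $t_\ell^-$.*

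Strips produce only factors of earlier words, so the first occurrence is in the result of a join. It has the point of that join in its interior. It begins with a symbol of level $h$, and contains at most eight of these. So it has $O(1)$ possible starting places. Each starting place belongs to at most one marked node, since first occurrences can only move later as a node is extended.

Suppose that $t$ is not critical, so that $\Omega$ lies in one stage. This stage is not empty. If it were old then, by Lemma 3.3, the occurrence would lie in $\rho_{h+3}$, and so in an old symbol of $J_{h+8}$. Similarly, an occurrence ending with the symbol $P_\ell$ of a carry lies in the old symbol $P_{h+2}$. One beginning with $Q_\ell$ lies in $Q_{h+2}$. None of these is a first occurrence.

So the stage is a tower, and $v$ contains $t_\ell^-$ or $t_\ell^+$. These symbols are new and occur once each. Thus the parent of $v$ contains neither, or else $v$ would not be marked. This proves the claim.

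**Special nodes.** Let $\mathcal T$ be the forest spanned by the windows of the sites that are loud on $\Omega$. There are $O(K)$ such windows. Call a node of $\mathcal T$ *special* if it is marked, has several children, or is a whole window.

There are $O(K)$ special nodes. To see this, note that a marked node is either the last on one of the windows, or is determined by the parent of the next marked node $v$. By the claim, $O(\operatorname{crit}(\Omega))$ nodes $v$ come from critical joins. For any other $v$, the parent is determined, up to $O(1)$ choices, by the type of a tower on $[\ell,h+1]$. Lemma 5.2 bounds the number of these types.

At each node of $\mathcal T$ that has children, declare a child with the most leaves below it to be *heavy*. A window passes to a non-heavy child $O(\log n)$ times.

For a window $W$ of a site $\sigma$, let $\lambda(W)$ be the least $j\in[\ell,h]$ such that a marked node of $W$ lies in $\rho_j(\sigma)$. Put $\lambda(W)=\infty$ if there is none. This too is determined by the trace on $\Omega$ and the choice of $A$.

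**Counting classes.** Fix $I=[a,b]\in\mathcal I$. Sites with height in $[b,b+g)$ belong to critical instructions. So by Lemma 5.3 it is enough to count the $I$-classes containing a site that is loud on $I$.

Let $\sigma=(p\mid q)$ be an earliest site in such a class. At most $2\operatorname{crit}(\Omega)$ classes have $\sigma$ in a critical instruction. So suppose that the instruction is not critical. Then $\operatorname{ht}\sigma>f$. If $\sigma$ were quiet on $\Omega$, by way of $t$, then by Lemma 4.5 the class would contain the site of $t$. This contradicts Lemma 5.3. So $\sigma$ is loud on $\Omega$. Note that its trace on $\Omega$ determines its class.

We assume that $\sigma$ belongs to a join or a left strip. Right strips are counted by the mirror argument. Let $W$ be the window of $\sigma$ starting at the second-to-last symbol $A$ of $S_h(p)$.

*Case 1: $a-2g<\lambda(W)\le b+g$.* For each loud trace on $\Omega$, this happens for $O(1)$ intervals $I$. The total is $O(K)$.

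*Case 2: $\lambda(W)\le a-2g$.* At least $2^g$ right ends of level $a-2g$ lie in $\rho_{a-g}$ and to the right of $\rho_{a-2g}$. There are $O(n)$ special nodes. So $W$ has consecutive special nodes $v_0,v_1$, with $v_0$ in $\rho_{a-g}$, that have two of these ends between them. There are three subcases.

- Suppose that $v_1$ lies beyond $\rho_{b+g}$. Let $v$ be the last marked node at or before $v_0$. Then $v$ lies in $\rho_{a-g}$, and $W$ follows the first occurrence of $v$ to the end of $\rho_{b+g}$. So $\sigma$ matches the picture given by the word containing that occurrence, pointed at the end of $v$. If the join producing this word were not critical then, by the claim, its site would match the same picture. This contradicts Lemma 5.3. So there are $O(\operatorname{crit}(\Omega))$ such classes for each $I$.

- Suppose that $W$ passes to a non-heavy child at a node in $\rho_{b+g}$, at or after $v_1$. This node is not in $\rho_{a-2g}$. So each such step, on each loud trace, serves $O(1)$ intervals. The total is $O(K\log n)$.

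- Otherwise $\sigma$ matches the picture obtained by continuing $v_1$ along heavy children, pointed at $v_0$. So the class is determined by $I$ and $v_1$. Between $v_0$ and $v_1$ there are two right ends of level $a-2g$. By Lemma 3.3(2) there is at most one of level $b+g+4$. These ends can be read from $v_1$. So each $v_1$ serves $O(1)$ intervals, and the total is $O(K)$.

*Case 3: $\lambda(W)>b+g$.* A *stem* of a word is a factor that begins with one of its last three symbols of level $h$ and ends with one of its last three symbols of level $a-g-1$. Let $s$ be the stem of $p$ given by the second-to-last symbol at both levels. We regard $s$ as a node of $W$, and it lies in $\rho_{a-g}$.

No marked node lies in $\rho_{b+g}$. So $\sigma$ matches the picture $\Pi(s)$ given by the word containing the first occurrence of $s$, pointed at the end of $s$. It remains to count the possibilities for $s$.

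We construct words $p=w_0,w_1,\dots$ of height at least $f$, produced by successively earlier instructions. Each has a suffix beginning with $A$. At level $a-2g$, consecutive suffixes differ only in their last $O(1)$ symbols. The total change is therefore $O(n)$ symbols. On the other hand, right ends of level $a-g-1$ are at least $2^{g-1}$ such symbols apart. It follows that $s$ is a stem of every $w_i$.

Given $w_i$, proceed as follows. If its instruction is critical then stop. This allows $O(\operatorname{crit}(\Omega))$ stems for each $I$. If Lemma 5.1(3) applies then it supplies $w_{i+1}$.

Otherwise $w_i$ is the left word of a site $\sigma'$ of a strip, and $\sigma'$ is loud on $\Omega$. Let $W'$ be its window starting at $A$. We can arrange that $\lambda(W')\le b+g$:

- For a right strip, suppose not. Then $\sigma'$ matches $\Pi(s)$. But $\sigma'$ is strictly earlier than $\sigma$, a contradiction.
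- For a left strip, the windows of its two sites agree to the end of $S_\ell(c)$. Their next symbols differ, because $x'$ and $y'$ begin with different letters. At most one of these two extensions is unmarked. So one of the sites has $\lambda(W')=\ell$, and we take it to be $\sigma'$.

If $\lambda(W')>a-2g$ then stop. As in Case 1, this allows $O(K)$ stems in total over all $I$.

Otherwise a marked node $v$ of $W'$ lies in $\rho_{a-2g}(\sigma')$. By Lemma 3.3(2), at level $a-2g$ it differs from our suffix of $w_i$ only in the last $O(1)$ symbols. So $v$ determines $s$, up to $O(1)$ choices. If $v$ comes from a critical join then stop. Again this allows $O(\operatorname{crit}(\Omega))$ stems for each $I$. If $v$ comes from a non-critical join then, by the claim, we may take its left input to be $w_{i+1}$.

The construction stops within $n$ steps. Adding the contributions of the three cases gives the result. ∎

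## 6. Sweeping

We now compute the record of every produced word, in order. Put
$$D=2^{\lceil\sqrt{\log n\,\log\log n}\,\rceil}.$$
A *band* is an interval $[kD^i,(k+1)D^i]$ inside $[0,D^d]$, where $d$ is least such that $D^d>n$. A band of length greater than one has $D$ *children*. Any interval of levels is a union of $O(Dd)$ bands. We call a task *cheap* if it takes $D^{O(1)}$ operations.

### 6.1. Storage

Between consecutive cuts, ranks first weakly decrease and then strictly increase. Adjacent gaps have equal rank only inside a run of one symbol. Each level has at most $6n$ pairs, since a join adds at most six. So a string with $O(1)$ cuts has $O(n)$ runs.

We store such a string as a sequence of (symbol, run length) pairs, using [8], and we remember where its cuts are. Run lengths are at most $E+1$. They are our only large integers. Concatenation, comparison, and removal of a common prefix or suffix are all cheap. So is finding the cuts of a concatenation, since any further cuts are next to the joint.

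For a band $B=[a,b]$, write $R_B$ for $(R_j)_{a\le j<b}$, and similarly $L_B$. We name $R_B$ by looking up, in a table, the tuple of names for the children of $B$. Undefined entries are left blank. A column is stored as its name on $[0,D^d]$. It is then cheap to read a band, to splice two columns, and to find the first or last level at which they differ. From a record it is cheap to read the first or last few blocks of any $S_j(w)$.

Symbols and ranked pairs are entered in tables when they first appear, except inside towers. For a tower we store only its range, its lowest seam, and its two columns. Its symbols are named $(t,j,\pm)$. By $(**)$, a block or pair from a tower displays $t_j^-$ or $t_j^+$ in one of $O(1)$ known places. So it is cheap to recognise, expand, or rank these as well.

### 6.2. Sweeps

Suppose that $x=cx'$ is an input of a left strip, and that $j\le\operatorname{ht}c$. The *front* $G_j$ consists of the six symbols following $S_j(c)$ in $S_j(x)$. If fewer remain, we take them all and add an end marker belonging to $x$. The marker at level $j+1$ expands to $R_j(x)$ followed by the marker at level $j$. So the expansion of $G_{j+1}$ begins with $R_j(c)G_j$. Define $G_j'$ in the same way for $y$.

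We use five procedures, and their mirror images. Each acts on a band $B=[a,b]$. Its output is determined by its *key*.

| Sweep | Key | Output |
|---|---|---|
| Glue | $J_a,\ R_B(x),\ L_B(y)$ | $J_b$ |
| Carry | $P_a,\ R_B(x)$ | $P_b$, and the column of last collars of $P_{a+1},\dots,P_b$ |
| Trim | $R_B$ and the last symbol of level $b$, for a word or for the strings $S_j(x)P_j$ of a tower | $R_B$ after the last symbol of level $a$ is deleted, and whether the last symbol of level $b$ is lost |
| Split | $J_a,\ R_B(c),\ G_b$ | $J_b,\ L_B(x')$ |
| Compare | $G_b,\ G_b'$ | $R_B(c),\ G_a,\ G_a'$ |

Each is cheap on a band $[j,j+1]$, as follows.

- Glue applies $(*)$.
- Carry looks up the block $R_j(x)P_j$.
- Trim deletes the last symbol of $R_j$, and higher levels are unchanged. The exception is when $R_j$ is just a collar. Then $R_j$ becomes the last block without its last symbol, and the deletion passes to level $j+1$.
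- Split expands $G_{j+1}$ and finds the first collar lying wholly after $J_j$.
- Compare takes the longest common prefix of the expansions of the two fronts. This is $R_j(c)$, because $G_j$ and $G_j'$ begin differently.

Longer bands are handled by Algorithm 6.1. Compare visits the children from top to bottom, and the others visit them from bottom to top.

> **Algorithm 6.1** (Sweep).
> **Require:** A band $B$ and a key.
> **Ensure:** The corresponding output.
> 1. If $B$ has length one, compute the output directly and return it.
> 2. If the output can be looked up, as in Section 6.3, return it.
> 3. Call Sweep on the children of $B$ in turn, and assemble the output.
> 4. Record the result in the table for $B$, and return it.

A call that reaches line 3 is *paid*. Glue is interrupted when it creates a new symbol. Carry is interrupted when $R_j(x)P_j$ is not an old block. An interrupted call returns what it has found and records nothing. Each interruption affects at most $d$ paid calls.

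### 6.3. Looking up

Carry and Trim simply consult the table for $B$. Glue and Split also try the following traces.

Suppose that a tower of $t$ contains $[a,b+1]$. In the result of $t$, declare the seam at level $a$ to be $t_a^-t_a^+$, with or without the preceding symbol, and with or without the following one. Define fringes and higher seams by $(*)$. This gives the four *standard traces* of $t$ on $B$. They are obtained from the columns of the tower by two calls to Trim.

Glue and Split try the standard traces of each tower having a symbol in $J_a$. Glue accepts one if it has the given $J_a$, $R_B$, and $L_B$. This is correct by $(*)$.

Split accepts one if it has the given $J_a$ and $R_B$, and its $J_b$ is a prefix of $G_b$. To see that this is correct, first work downwards. Each string $R_jJ_jL_j$ of the standard trace occurs in $S_j(x)$, starting at $R_j(c)$. Now work upwards. Equality of the seams at level $j$ forces equality of the fringes $L_j$, and so of the seams at level $j+1$.

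Compare needs more care, since there may be too many *pairs* of fronts. Suppose that $u=(u_j)_{a\le j<b}$ is a column on $B$. A *passage along $u$* is a sequence of fronts $G_b,\dots,G_a$ such that:

- $u_j$ is a proper prefix of the expansion of the first entry of $G_{j+1}$, and
- $G_j$ is the front following $u_j$ in the expansion of $G_{j+1}$.

We store only $G_b$, $u$, and $G_a$. The following passages are *standard*, and are available by way of Trim.

- For a standard trace, any front beginning with its $J_b$ has a passage along its $R_B$. This ends at the first six symbols of $J_aL_a$.
- For an input $x$, there are the two passages in which $G_a$ is the marker of $x$, preceded by at most one symbol.

A paid call to Compare records those of its two passages that are not standard. We regard each recorded passage as an edge joining the front $G_b$ to the column $u$, with weight $u$. Two columns are ordered by comparing their entries lexicographically, at the highest level where they differ. For each band we maintain a maximum spanning forest of this graph.

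To look up $(G_b,G_b')$, we try $O(1)$ candidate columns. These are the columns of the standard passages from either front, and the least weight on the forest path between the two fronts. We accept $u$ if both fronts have a standard or recorded passage along $u$, and the resulting fronts begin differently.

**Lemma 6.2.** *An accepted column equals $R_B(c)$. Furthermore, if both passages along $R_B(c)$ are standard or recorded, then the lookup succeeds.*

*Proof.* If two passages along $u$ begin with the same symbol at some level, then they do so at all lower levels. So, for an accepted $u$, the fronts begin differently at every level. Hence each $u_j$ is the longest common prefix, as required.

Now let $u=R_B(c)$. If either passage is standard then $u$ is a candidate. Otherwise both are edges of weight $u$. So the least weight on the forest path is at least $u$.

Suppose that a front has passages along both $u$ and some $u'>u$. At the highest level $j$ where these differ, $u_j$ is a proper prefix of $u_j'$. So every front with a passage along $u'$ also has one along $u$, with the same first symbol at level $j$, and hence at level $a$. If all weights on the path exceeded $u$, it would follow that $G_a$ and $G_a'$ begin alike. Thus the least weight is $u$. ∎

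### 6.4. Executing the instructions

Letters are trivial, as are instructions with an empty input and strips of a stored word against itself.

**Joins.** Suppose, by symmetry, that $k=\operatorname{ht}x\le\operatorname{ht}y$. Run Glue upwards from level zero until it is interrupted or reaches $k$. Then continue towards $k$, one level at a time.

Whenever the seam has the form required for a tower, run Carry on each side that has an old symbol. By Lemma 4.2 the tower continues until one of these carries ends or we reach $k$. Store the tower and jump to its top.

If $k<\operatorname{ht}y$, the string $S_k(x)J_kL_k(y)$ gives $L_k(xy)$ and $J_{k+1}$. For $k<j<\operatorname{ht}y$, the string $J_jL_j(y)$ gives $L_j(xy)$ and $J_{j+1}$. We cross the carrying stage using Carry. Once the seam is empty, the rest of the record is that of $y$. If instead we reach $j=\operatorname{ht}y$, then we hold all of $S_j(xy)$ and finish directly.

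The remaining entries are $L_j(xy)=L_j(x)$ for $j<k$, and $R_j(xy)=R_j(y)$ for $j<\operatorname{ht}y$. By Lemma 4.3 we have used $O(1)$ sweeps and $O(1)$ single levels.

**Strips.** By symmetry we consider a left strip. Let $m$ be the least level at which $x$ or $y$ has its top string, or at which $L_m(x)\ne L_m(y)$. For $j\le m$ the strings $S_j(x)$ and $S_j(y)$ start at the same position. So $S_j(c)$ is their longest common prefix.

It follows that $k=\operatorname{ht}c$ is $m$ or $m-1$. Reading the first few blocks at these levels gives $k$, the top string of $c$, and the fronts $G_k$ and $G_k'$. If $c$ is empty then we are done. Otherwise $L_j(c)=L_j(x)$ for $j<k$, and running Compare from $k$ down to zero completes the record of $c$.

We can now obtain any $G_j$ by $O(Dd)$ calls to Compare. This is how Split obtains its keys.

To find the record of $x'$, use binary search to locate the largest $k'\le k$ at which the front has six symbols other than a marker. If there is none, then $x'$ has fewer than six letters and is displayed by $G_0$. Otherwise $k'\le\operatorname{ht}x'$, as seams have at most five symbols. Run Split from zero to $k'$. This gives $J_{k'}$, and $L_j(x')$ for $j<k'$.

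- If $k'<k$, then $G_{k'+1}$ contains the marker. Its expansion displays all of $S_{k'}(x')$, and we finish directly.
- If $k'=k$, then $S_k(x')$ is $S_k(x)$ without the known prefix $S_k(c)J_k$. For $j>k$ it is $S_j(x)$ without the prefix $J_j$. We go up one level at a time, reading the first few blocks of $S_j(x)$. After four levels the prefix has at most one symbol. The mirror image of Trim propagates its deletion, and we treat the top string directly.

Finally, $R_j(x')=R_j(x)$ for $j<\operatorname{ht}x'$. The record of $y'$ is found in the same way.

### 6.5. Running time

For a band $B$ of length $D^i$, with $i\ge1$, put $\Omega_B=B^{+D^i}$.

**Lemma 6.3.** *There are $O(K(\Omega_B))$ uninterrupted paid calls on $B$.*

*Proof.* Each such call records a key that was not recorded before. For Compare it instead records such a passage, by Lemma 6.2. Lemma 5.2 bounds the number of keys for Carry and Trim.

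For the other three sweeps, each site gives $O(1)$ keys and passages on $B$. So we may ignore instructions that are critical for $\Omega_B$. For a site $\sigma$ of any other instruction there are three possibilities.

- If $\sigma$ is loud on $\Omega_B$, then its keys and passages are determined by its trace there.
- If $\sigma$ is quiet on $\Omega_B$, then by Lemma 4.5 its trace and passage on $B$ are standard. The tower belongs to an earlier join, since these calls involve only old symbols. So it has already been stored.
- If the height of $\sigma$ is below $\Omega_B$, then only Compare is called on $B$. By the last statement of Lemma 3.3, the passage of $\sigma$ is standard. ∎

*Proof of Theorem 1.3.* The records show which words are empty, so it remains to bound the cost. Let $K_i$ be the sum of $K(\Omega_B)$ over the bands of length $D^i$. Each instruction is critical for $O(1)$ of these intervals. Also $K_d=O(n)$.

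Suppose that $B$ has length $D^i$, with $i\ge2$. Since $D\geq10g$, Proposition 5.4 applies to $\Omega_B$ and the intervals $\Omega_{B'}$, where $B'$ runs over the children of $B$. Summing over $B$ gives
$$K_{i-1}=O(K_i\log n+Dn).$$
Hence $K_i\le nD\,(C\log n)^{d}$ for all $i\ge1$, where $C$ is an absolute constant.

Each instruction, and each paid call, costs $D^{O(1)}$ operations apart from the paid calls that it makes. There are $O(nd)$ interrupted paid calls. So by Lemma 6.3 the total number of operations is
$$n\,D^{O(1)}(C\log n)^{d}.$$
Since $d=O\big(\sqrt{\log n/\log\log n}\big)$, this is $\mathsf T(n)$. ∎

This completes the proofs of Theorems 1.1 and 1.2 as well.

## 7. Remarks and questions

**Remark 7.1.** The algorithm is online, given a bound on $n$. It finishes each instruction before reading the next.

**Remark 7.2.** If arithmetic is charged by the bit, then Theorem 1.1 gives the bound $n^{1+o(1)}\log(n+E)$. This is almost linear when the exponents are polynomially bounded, as they are for automorphisms. When $E$ is exponential in $n$ it is still about quadratic.

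The factor $2^{O(\sqrt{\log n\log\log n})}$ comes from losing a logarithm in each of the $d$ uses of Proposition 5.4. We also rely on random access to the tables. The algorithm of [2] for mapping class groups has neither drawback.

**Question 7.3.** Is there a deterministic multi-tape Turing machine that solves the word problem in $\mathrm{Aut}(F_r)$ in time $n\log^{O(1)}n$?
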